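\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dn}[1]{\mathcal{D}^{(#1)}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\Qt}{Q^{\intercal}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\exend}{\hfill$\Diamond$}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the spectral classification of spin substitutions}
\author{Claude}
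\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Frank and Ma\~nibo on the
dynamical spectrum of spin substitutions in $\Z^m$. The pure point, Lebesgue and
singular cases are all obtained from two formulas: a refinement equation for
supertiles and a matrix Riesz product. No results on tilings, group extensions or
diffraction are needed. The proof also bounds the spectral multiplicity of each
character subspace by the rank of the corresponding matrix, so that the spectrum
in the rank-$1$ case is simple.
\end{abstract}

\keywords{dynamical spectrum, spin substitutions, Riesz products, spectral multiplicity}
\subjclass[2020]{37B10, 37A30, 42A55}
\maketitle

\section{Introduction}

In this work, we give a short proof of the main theorem of Frank and Ma\~nibo on
\emph{spin substitutions} \cite[Thm.~3.6]{FM}. Such a substitution is specified by
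an expanding integer matrix $Q$, a set $\D$ of digits for $Q$, a finite abelian
group $G$ and a matrix $W\in G^{\D\times\D}$. The family contains the
Rudin--Shapiro substitution and many of its relatives; compare
\cite{Que87,AL,Fra03}. The group $G$ acts on the subshift $\Sigma$, and this splits
$L^2(\Sigma,\mu)$ into eigenspaces $H^\chi$, one for each character $\chi$ of $G$.
For a primitive aperiodic substitution, the theorem says in outline:

\begin{quote}
\begin{itemize}
\item The trivial character contributes the eigenvalues of the $Q$-adic odometer.
\item A character for which $|\D|^{-1/2}\chi(W)$ is unitary contributes Lebesgue
spectrum of multiplicity $|\D|$.
\item A character for which $\chi(W)$ has rank $1$ contributes singular spectrum,
which is continuous when an associated bijective substitution is aperiodic.
\end{itemize}
\end{quote}

The proof in \cite{FM} draws on a good deal of theory. Strict ergodicity and
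recognizability are imported from self-affine tilings \cite{Sol97,Sol98} by way of
digit tiles, and the subshift is identified with a skew product over an odometer.
The unitary case is then a computation of Fourier coefficients in the manner of
\cite{Fra03}. The rank-$1$ case combines a $\Z^m$-version of Helson's purity theorem
\cite{Hel}, the relation between diffraction and spectral measures \cite{BLvE},
singularity theorems for abelian bijective substitutions \cite{Bar,BGM}, and a
multidimensional form of Dekking's theorem \cite{Fra05}. We know of no other proof
of the whole statement; the treatment of compact spin groups in \cite{MRW} builds on
\cite{FM}.

The proof below invokes none of these results. Its idea is that one matrix governs
both the functions and their spectral measures. First, $\chi(W)$ expresses the
functions attached to supertiles of one level through those of the next. This gives
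the odometer eigenvalues, generators for $H^\chi$ and the multiplicity bound.
Second, the spectral measure of a function of one letter is a Riesz product of
copies of $\chi(W)$ twisted by phases. In the unitary case the product collapses.
In the rank-$1$ case it is a scalar product, whose type is found by looking at its
density and at its heaviest atom. The only tools we quote are textbook ones, chiefly
the Perron--Frobenius theorem, the spectral theorem and the Riemann--Lebesgue lemma.

The individual techniques have precedents. Matrix Riesz products for substitutions
are due to Queff\'elec \cite{Que10}; see also \cite{BS,Bar,BGM}. Their collapse is
the parallelogram identity behind the Rudin--Shapiro polynomials \cite{Rud,AL,CGS}.
The unitarity of the relevant Fourier matrix is already noted in
\cite[Sec.~4.3]{FM}, where it serves to compute Lyapunov exponents, and the factor
map in the rank-$1$ case is that of \cite{FM}, written in closed form. Our use of the
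Riemann--Lebesgue lemma follows the classical treatment of the Thue--Morse measure;
see \cite{Kak,BG}, and \cite{MRW} for a one-dimensional dichotomy for abelian
bijective substitutions. Bounding multiplicity by approximation goes back at least to
\cite{Cha}. Recognizability is known in far greater generality
\cite{Mos,Sol98,Cab,Wal}. We borrow from that literature the use of the pigeonhole
principle and the passage from a local period to a global one; the argument is brief
here because the letters display their digits. Our contribution is to show that these
elementary steps suffice for the full theorem, for arbitrary digit sets.

Section~\ref{sec:subs} contains the definitions and establishes recognizability and
unique ergodicity. In Section~\ref{sec:spec}, we state the result as
Theorem~\ref{thm:main}, derive the two formulas in Lemmas~\ref{lem:refine}
and~\ref{lem:riesz}, and prove the three parts in turn. Two examples follow in
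Section~\ref{sec:ex}.

\section{Spin substitutions and their subshifts}\label{sec:subs}

\subsection{Qubit substitutions}

Let $Q$ be an integer $m\times m$ matrix whose eigenvalues have modulus greater
than $1$, and let $\D$ be a complete set of residues of $\Z^m$ modulo $Q\Z^m$. Put
$q=|\D|=|\det Q|\geqslant2$. The set $\Dn{n}=\D+Q\D+\dots+Q^{n-1}\D$, with
$\Dn{0}=\{0\}$, is a complete set of residues modulo $Q^n\Z^m$.

\begin{definition}
A {\bf\em qubit substitution} $\sub$ on a finite alphabet $\A$ is a family of maps
$\sub_d\colon\A\to\A$, $d\in\D$. The {\bf\em $n$-supertile} $\sub^n(a)$ is the
pattern on $\Dn{n}$ with the letter
\[
\sub^n_p(a)=\sub_{d_0}\sub_{d_1}\cdots\sub_{d_{n-1}}(a)
\quad\text{at}\quad p=d_0+Qd_1+\dots+Q^{n-1}d_{n-1}.
\]
The {\bf\em subshift} $\Sigma$ consists of all $\tau\in\A^{\Z^m}$ whose restriction
to any finite box appears in a supertile. It carries the shift
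$(T^v\tau)(j)=\tau(j+v)$. We call $\sub$ {\bf\em primitive} if, for some $n$, each
$n$-supertile contains every letter, {\bf\em aperiodic} if $T^v\tau\neq\tau$ for all
$\tau\in\Sigma$ and $v\neq0$, and {\bf\em bijective} if every $\sub_d$ is a
bijection.
\end{definition}

As in \cite{FM}, the subshift is always assumed to be nonempty. We need no other
hypothesis on $(Q,\D)$. The formula $(\sub\tau)(Qj+d)=\sub_d(\tau(j))$ turns
supertiles into supertiles, so it defines a continuous map
$\sub\colon\Sigma\to\Sigma$, and $\sub T^v=T^{Qv}\sub$.

\begin{lem}\label{lem:min}
If $\sub$ is primitive, then $\Sigma$ is minimal and
$\Sigma=\bigcup_{d\in\D}T^d\sub\Sigma$.
\end{lem}

\begin{proof}
A finite pattern occurring in $\Sigma$ appears in some supertile, hence in all
$n$-supertiles for some $n$. A sufficiently large cube in any $\tau\in\Sigma$ is part
of a supertile of level at least $n$. That supertile is tiled by $n$-supertiles, and
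the one covering the center of the cube lies inside the cube. So the pattern occurs
in $\tau$, which proves minimality. The union is nonempty, closed and
shift-invariant, hence equal to $\Sigma$.
\end{proof}

Carries in base $Q$ are bounded. Indeed, the sets $Q^{-n}\Dn{n}$ lie in a fixed ball
because $\sum_{k\geqslant1}\|Q^{-k}\|<\infty$, and $p+v=p'+Q^nj$ gives
$j=Q^{-n}(p-p'+v)$. So for each $R$ there is a finite box $C_R\ni0$, independent of
$n$, such that
\begin{equation}\label{eq:carry}
\Dn{n}+v\subseteq\Dn{n}+Q^nC_R\qquad\text{whenever }|Q^{-n}v|\leqslant R.
\end{equation}

\begin{lem}\label{lem:folner}
For each $v\in\Z^m$, the proportion $\varepsilon_n(v)$ of $p\in\Dn{n}$ with
$p+v\notin\Dn{n}$ tends to $0$.
\end{lem}

\begin{proof}
Let $R=\sup_{\ell\geqslant0}|Q^{-\ell}v|$. Since $\Sigma$ is nonempty,
$r+C_R\subseteq\Dn{k}$ for some $k\geqslant1$ and $r\in\Dn{k}$. Suppose that $k$
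consecutive digits of $p$ spell $r$, that is,
$p\in\Dn{\ell}+Q^\ell r+Q^{\ell+k}\Dn{n-\ell-k}$ for some $\ell$. By
Eq.~\eqref{eq:carry},
\[
p+v\in\Dn{\ell}+Q^\ell(r+C_R)+Q^{\ell+k}\Dn{n-\ell-k}\subseteq\Dn{n}.
\]
Hence $\varepsilon_n(v)\leqslant(1-q^{-k})^{\lfloor n/k\rfloor}$.
\end{proof}

\subsection{Spin substitutions and recognizability}

\begin{definition}
Let $G$ be a finite abelian group and let $W\colon\D\times\D\to G$. The associated
{\bf\em spin substitution} has alphabet $\A=G\times\D$ and is given by
\[
\sub_d(g,c)=\big(g\,W(c,d),\,d\big).
\]
The letter $(g,c)$ has {\bf\em spin} $g$ and {\bf\em digit} $c$.
\end{definition}

From now on, $\sub$ is a primitive aperiodic spin substitution. Multiplication of all
spins by $g\in G$ is an action of $G$ on $\Sigma$ which commutes with $\sub$ and with
the shift. The digits are arranged periodically:
\begin{equation}\label{eq:digits}
\text{if }\tau\in T^d\sub\Sigma,\text{ the digit of }\tau(j)\text{ is congruent to }
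d+j\text{ modulo }Q\Z^m.
\end{equation}

\begin{prop}\label{prop:rec}
The map $(d,\xi)\mapsto T^d\sub\xi$ is a bijection from $\D\times\Sigma$ to $\Sigma$.
\end{prop}

\begin{proof}
The map is onto by Lemma~\ref{lem:min}, and $d$ is the digit of the image at the
origin. It remains to show that $\sub$ is injective on $\Sigma$. Suppose it is not.

Distinct letters with the same digit have distinct $1$-supertiles. So if
$\sub\xi=\sub\xi'$ and $\xi\neq\xi'$, the digits of $\xi$ and $\xi'$ differ at some
site, and hence at every site by Eq.~\eqref{eq:digits}. Such pairs $(\xi,\xi')$
therefore form a compact shift-invariant set, and by minimality every $\xi\in\Sigma$
belongs to one. Thus each $\tau\in\Sigma$ equals $T^d\sub\xi$ for two elements $\xi$
with different digits at the origin. Fix $\tau$ and iterate: for at least $2^{n-1}$
different $p\in\Dn{n}$, there is a $\xi_p\in\Sigma$ with $\tau=T^p\sub^n\xi_p$.

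By Eq.~\eqref{eq:carry}, there is a finite box $C$ with
$\Dn{n}+\Dn{n}-\Dn{n}\subseteq\Dn{n}+Q^nC$ for all $n$. By minimality, there is a
finite $F\subset\Z^m$ such that, for each $\xi\in\Sigma$, the patterns
$(T^j\xi)|_C$ with $j\in F$ include all patterns that elements of $\Sigma$ show on
$C$. Once $2^{n-1}>|\A|^{|F|}$, we find $p\neq p'$ with $\xi_p|_F=\xi_{p'}|_F$. Put
$v=p-p'$, so that $T^v\sub^n\xi_p=\sub^n\xi_{p'}$. The identity
\[
(T^v\sub^n\xi)|_{\Dn{n}}=(\sub^n\xi)|_{\Dn{n}}
\]
holds for $\xi=T^j\xi_p$ with $j\in F$, since its two sides are then
$\sub^n(\xi_{p'}(j))$ and $\sub^n(\xi_p(j))$. But it involves only $\xi|_C$, so it
holds for all $\xi\in\Sigma$. Applied to all translates of one $\xi$, it gives
$T^v\sub^n\xi=\sub^n\xi$, which contradicts aperiodicity.
\end{proof}

\subsection{The invariant measure}

Write $[a]=\{\tau\in\Sigma\mid\tau(0)=a\}$. By iterating
Proposition~\ref{prop:rec}, we see that the compact sets $T^p\sub^n[a]$, with
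$p\in\Dn{n}$ and $a\in\A$, partition $\Sigma$. We call them the {\bf\em $n$-cells}.
Note that
\begin{equation}\label{eq:cell}
\tau(v)=\sub^n_{p+v}(a)\qquad\text{if }\tau\in T^p\sub^n[a]\text{ and }p+v\in\Dn{n}.
\end{equation}
The letter of $T^d\sub\xi$ at the origin is $\sub_d(\xi(0))$. This gives the case
$n=0$ of the disjoint decomposition
\begin{equation}\label{eq:split}
\sub^n[g,d]=\bigsqcup_{c\in\D}T^{Q^nd}\,\sub^{n+1}\big[g\,W(c,d)^{-1},c\big],
\end{equation}
and the general case follows by applying the injective map $\sub^n$.

\begin{prop}\label{prop:measure}
There is a unique shift-invariant probability measure $\mu$ on $\Sigma$. Each
$n$-cell has measure $q^{-n}|\A|^{-1}$, and the indicator functions of the cells of
all levels span a dense subspace of $L^2(\Sigma,\mu)$.
\end{prop}

\begin{proof}
Invariant probability measures exist by compactness; let $\mu$ be one. By
Eq.~\eqref{eq:split}, the probability vectors $\mu_n(a)=q^n\mu(\sub^n[a])$ satisfy
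$\mu_n=M\mu_{n+1}$, where $M_{ba}=q^{-1}|\{d\mid\sub_d(a)=b\}|$. The matrix $M$ is
primitive, and its rows sum to $1$ because Eq.~\eqref{eq:split} has $q$ terms. So
$M^k$ converges to a matrix with equal rows, and $\mu_n=M^k\mu_{n+k}$ is a constant
vector. By Eq.~\eqref{eq:cell}, a cylinder set with finite support $F$ differs from a
union of $n$-cells, chosen independently of $\mu$, by a set of measure at most
$\sum_{v\in F}\varepsilon_n(v)$. Lemma~\ref{lem:folner} now gives both uniqueness and
density.
\end{proof}

\section{The dynamical spectrum}\label{sec:spec}

\subsection{Spectral measures and character subspaces}

Put $\ee(t)=\exp(2\pi\mathrm{i}t)$ and $U_vf=f\circ T^v$. The {\bf\em spectral
measure} $\sigma_f$ of $f\in L^2(\Sigma,\mu)$ is the measure on $\TT^m=\R^m/\Z^m$
with
\[
\langle U_vf\mid f\rangle=\int_{\TT^m}\ee(v\cdot x)\dd\sigma_f(x)
\qquad\text{for all }v\in\Z^m,
\]
and $Z(f)$ is the closed span of the $U_vf$. We call $\alpha\in\R^m$ an
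{\bf\em eigenvalue} if some $f\neq0$ satisfies $U_vf=\ee(v\cdot\alpha)f$ for all $v$.

Being unique, $\mu$ is $G$-invariant. Hence $L^2(\Sigma,\mu)$ is the orthogonal sum
of the shift-invariant subspaces
\[
H^\chi=\{f\mid f(g\tau)=\chi(g)f(\tau)\text{ for all }g\in G\},
\qquad\chi\in\widehat{G}.
\]
The space $H^\chi$ contains the functions
\[
f^\chi_{n,d}=\sum_{g\in G}\chi(g)\one_{\sub^n[g,d]}\qquad(n\geqslant0,\ d\in\D),
\]
and we write $f^\chi_d=f^\chi_{0,d}$. The matrix $\chi(W)$ has the entries
$w_{cd}=\chi(W(c,d))$.

\subsection{Statement of the result}

\begin{theorem}\label{thm:main}
Let $\sub$ be a primitive aperiodic spin substitution in $\Z^m$ with $q=|\D|$ digits,
and let $\chi\in\widehat{G}$.
\begin{itemize}
\item[(a)] If $\chi$ is the trivial character $\chi_0$, then $H^{\chi}$ has pure
point spectrum, and its group of eigenvalues is that of the $Q$-adic odometer, namely
$E=\bigcup_{n\geqslant0}(\Qt)^{-n}\Z^m$.
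\item[(b)] If $q^{-1/2}\chi(W)$ is unitary, then
$H^\chi=\bigoplus_{d\in\D}Z(f^\chi_d)$, and each $f^\chi_d$ has spectral measure
$q^{-1}\dd x$. In particular, $H^\chi$ has Lebesgue spectrum of multiplicity exactly
$q$.
\item[(c)] If $\chi(W)$ has rank $1$, then $\Sigma$ factors onto the subshift
$\Sigma^{(\chi)}$ of a bijective substitution $\sub^{(\chi)}$ on the alphabet
$\chi(G)\cong G/\ker(\chi)$. The space $H^\chi$ has an orthonormal basis whose
spectral measures are generalized Riesz products.
\begin{itemize}
\item[(i)] Every $f\in H^\chi$ has singular spectral measure, and $H^\chi$ has
spectral multiplicity $1$.
\item[(ii)] If $\Sigma^{(\chi)}$ is infinite, in particular if $\sub^{(\chi)}$ is
aperiodic, then $H^\chi$ has purely singular continuous spectrum. Otherwise it has
pure point spectrum.
\end{itemize}
\end{itemize}
\end{theorem}

This is \cite[Thm.~3.6]{FM} with a sharper part (c). The original bounds the
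multiplicity in (i) by $|G/\ker(\chi)|$, and assumes in (ii) that $\sub^{(\chi)}$ is
aperiodic.

\subsection{The refinement equation and pure point spectrum}

Let $Z^\chi_n$ be the closed span of the functions $U_vf^\chi_{n,d}$ with $v\in\Z^m$
and $d\in\D$.

\begin{lem}\label{lem:refine}
For every character $\chi$, one has
\begin{equation}\label{eq:refine}
U_{Q^nd}\,f^\chi_{n,d}=\sum_{c\in\D}w_{cd}\,f^\chi_{n+1,c}.
\end{equation}
The spaces $Z^\chi_n$ increase with $n$, and their union is dense in $H^\chi$. If
$\chi(W)$ is invertible, then $H^\chi=Z^\chi_0$. In all cases, the spectral
multiplicity of $H^\chi$ is at most $\rank\chi(W)$.
\end{lem}

\begin{proof}
To get Eq.~\eqref{eq:refine}, take indicator functions in Eq.~\eqref{eq:split},
multiply by $\chi(g)$ and sum over $g$. It shows that
$Z^\chi_n\subseteq Z^\chi_{n+1}$, with equality if $\chi(W)$ is invertible. By
Fourier inversion on $G$, the indicator function of each $n$-cell lies in
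$\bigoplus_\chi Z^\chi_n$, so density follows from Proposition~\ref{prop:measure}.

By Eq.~\eqref{eq:refine}, the invariant subspace $Z^\chi_n$ is generated by
$r=\rank\chi(W)$ functions. Use the spectral theorem to write $H^\chi$ as a direct
integral of spaces $H_x$ over $\TT^m$. For almost every $x$, the fibers of the
$Z^\chi_n$ form an increasing sequence of subspaces of dimension at most $r$ with
dense union in $H_x$. Hence $\dim H_x\leqslant r$.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:main}(a)}]
For $\chi=\chi_0$, the right side of Eq.~\eqref{eq:refine} is the indicator function
of $\sub^{n+1}\Sigma$. So $Z^{\chi_0}_{n-1}$ consists of the functions that are
constant on each of the $q^n$ disjoint sets $T^p\sub^n\Sigma$, where
$p\in\Z^m/Q^n\Z^m$. The characters of this finite group give an orthonormal basis: for
$\alpha\in(\Qt)^{-n}\Z^m/\Z^m$, let $\psi_\alpha$ take the value $\ee(p\cdot\alpha)$
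on $T^p\sub^n\Sigma$. Then $U_v\psi_\alpha=\ee(v\cdot\alpha)\psi_\alpha$, and
$\psi_\alpha$ does not depend on $n$ because
$\sub^{n+1}\Sigma\subseteq\sub^n\Sigma$. By Lemma~\ref{lem:refine}, the eigenfunctions
$\psi_\alpha$ with $\alpha\in E/\Z^m$ form an orthonormal basis of $H^{\chi_0}$. By
construction, $E/\Z^m$ is the character group of the odometer
$\varprojlim\Z^m/Q^n\Z^m$.
\end{proof}

\subsection{Matrix Riesz products and Lebesgue spectrum}

We identify a function $\phi\colon\A\to\mathbb{C}$ with the function
$\tau\mapsto\phi(\tau(0))$ on $\Sigma$, so that
$\|\phi\|^2=|\A|^{-1}\sum_a|\phi(a)|^2$. The {\bf\em Fourier matrix} $B(x)$ acts on
these functions by
\[
B(x)\phi=q^{-1/2}\sum_{d\in\D}\ee(-d\cdot x)\,\phi\circ\sub_d.
\]
Multiplying out $B_n(x)=B\big((\Qt)^{n-1}x\big)\cdots B(\Qt x)B(x)$ gives
\begin{equation}\label{eq:Bn}
B_n(x)\phi=q^{-n/2}\sum_{p\in\Dn{n}}\ee(-p\cdot x)\,\phi\circ\sub^n_p.
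\end{equation}

\begin{lem}\label{lem:riesz}
The measures $\|B_n(x)\phi\|^2\dd x$ converge weakly to $\sigma_\phi$.
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:Bn},
\[
\int_{\TT^m}\ee(v\cdot x)\,\|B_n(x)\phi\|^2\dd x
=\frac{1}{q^n|\A|}\sum_{a\in\A}\ \sum_{p\in\Dn{n}\cap(\Dn{n}-v)}
\phi\big(\sub^n_{p+v}(a)\big)\,\overline{\phi\big(\sub^n_p(a)\big)}.
\]
By Eq.~\eqref{eq:cell} and Proposition~\ref{prop:measure}, the right side is the
integral of $\phi(\tau(v))\overline{\phi(\tau(0))}$ over a union of $n$-cells of
measure $1-\varepsilon_n(v)$. It therefore tends to
$\langle U_v\phi\mid\phi\rangle$. For positive measures on $\TT^m$, convergence of
all Fourier coefficients implies weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:main}(b)}]
The functions $f^\chi_d$ are orthogonal, each with squared norm $1/q$, and the
definition of $\sub$ gives
\[
B(x)f^\chi_d=\ee(-d\cdot x)\sum_{c\in\D}q^{-1/2}w_{cd}\,f^\chi_c.
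\]
So every $B(x)$ acts unitarily on their span. By Lemma~\ref{lem:riesz}, each $\phi$
in this span has $\sigma_\phi=\|\phi\|^2\dd x$, that is,
$\langle U_v\phi\mid\phi\rangle=0$ for $v\neq0$. Polarization gives
$\langle U_vf^\chi_c\mid f^\chi_d\rangle=0$ for all $c,d\in\D$ and $v\neq0$. The
spaces $Z(f^\chi_d)$ are thus mutually orthogonal. Their sum is $Z^\chi_0$, which
equals $H^\chi$ by Lemma~\ref{lem:refine}.
\end{proof}

\subsection{Bijective factors and singular spectrum}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:main}(c)}]
The multiplicity is $1$ by Lemma~\ref{lem:refine}. We prove the other claims in four
steps.

\smallskip
\emph{The factor.} Let $(u_c)_{c\in\D}$ be a column of $\chi(W)$, and define a
surjection $\theta\colon\A\to\chi(G)$ by $\theta(g,c)=\chi(g)u_c$. Since the
$2\times2$ minors of $\chi(W)$ vanish, we have $w_{cd}u_d=w_{dd}u_c$, which says that
\begin{equation}\label{eq:theta}
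\theta\circ\sub_d=w_{dd}\,\theta.
\end{equation}
So $\theta$ maps the supertiles of $\sub$ to those of the bijective substitution
$\sub^{(\chi)}_d(z)=w_{dd}z$ on $\chi(G)$. It follows that $\sub^{(\chi)}$ is
primitive and that $\theta$, applied at each site, maps $\Sigma$ into
$\Sigma^{(\chi)}$. This map is onto by Lemma~\ref{lem:min}.

\smallskip
\emph{The Riesz products.} By Eq.~\eqref{eq:theta}, the function $\theta$ is an
eigenvector of every $B(x)$. Lemma~\ref{lem:riesz} therefore shows that
$\rho=\sigma_\theta$ is the generalized Riesz product
\[
\rho=\lim_{n\to\infty}\rho_n,\qquad
\rho_n=\prod_{k=0}^{n-1}K\big((\Qt)^kx\big)\dd x,\qquad
K(x)=\frac1q\,\Big|\sum_{d\in\D}w_{dd}\,\ee(-d\cdot x)\Big|^2.
\]
As $\theta\in H^\chi$ and $|\theta|=1$, multiplication by $\theta$ is a unitary map
from $H^{\chi_0}$ onto $H^\chi$. By part (a), the functions $\theta\psi_\alpha$ with
$\alpha\in E/\Z^m$ form an orthonormal basis of $H^\chi$. The spectral measure of
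$\theta\psi_\alpha$ is the translate of $\rho$ by $\alpha$, which is the Riesz product
$\prod_{k\geqslant0}K\big((\Qt)^k(x-\alpha)\big)$. A Borel set that is null for these
countably many measures is null for every $\sigma_f$ with $f\in H^\chi$. It thus
suffices to determine the type of $\rho$.

Regard $\rho_n$ and $\rho$ as $\Z^m$-periodic measures on $\R^m$, and write
$\rho\circ\Qt$ for the measure $Y\mapsto\rho(\Qt Y)$. A change of variables gives
$\rho_{n+1}=q^{-1}K\cdot(\rho_n\circ\Qt)$, and hence
$\rho=q^{-1}K\cdot(\rho\circ\Qt)$. Comparing absolutely continuous parts and atoms, we
obtain
\begin{equation}\label{eq:renorm}
h(x)=K(x)\,h(\Qt x)\quad\text{a.e.}
\qquad\text{and}\qquad
\rho(\{x\})=q^{-1}K(x)\,\rho(\{\Qt x\}),
\end{equation}
where $h\in L^1(\TT^m)$ is the density of the absolutely continuous part of $\rho$.

\smallskip
\emph{The density.} The polynomial $K$ has constant term $1$, and its other
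frequencies, being differences of distinct digits, lie outside $Q\Z^m$. The function
$h\circ\Qt$ has Fourier coefficient $\widehat{h}(v)$ at $Qv$, and $0$ outside
$Q\Z^m$. The first identity in Eq.~\eqref{eq:renorm} therefore gives
$\widehat{h}(Qv)=\widehat{h}(v)$. Since $|Q^kv|\to\infty$ for $v\neq0$, the
Riemann--Lebesgue lemma shows that $h$ is constant, and so $h=Kh$. But $K$ is not
constant: the difference of the lexicographically largest and smallest digits comes
from only one pair of digits, so its coefficient is nonzero. Hence $h=0$, which
proves (i).

\smallskip
\emph{The atoms.} Suppose that $\rho$ has an atom, and let $x$ be one of largest
mass. Since $K\leqslant q$, the second identity in Eq.~\eqref{eq:renorm} shows that
$K(x)=q$ and that $\Qt x$ is again an atom of largest mass. Thus
$K\big((\Qt)^kx\big)=q$ for all $k\geqslant0$, and $B_n(x)\theta$ has modulus
$q^{n/2}$ at every letter $a$. By Eq.~\eqref{eq:Bn}, the $q^n$ unimodular numbers
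$\ee(-p\cdot x)\,\theta(\sub^n_p(a))$ with $p\in\Dn{n}$ have a sum of modulus $q^n$,
so they are all equal. As every box in an element of $\Sigma$ appears in a supertile,
it follows that
\[
\theta(\tau(v))=\ee(v\cdot x)\,\theta(\tau(0))
\qquad\text{for all }\tau\in\Sigma\text{ and }v\in\Z^m.
\]
Each element of $\Sigma^{(\chi)}$ is then determined by its letter at the origin, so
$\Sigma^{(\chi)}$ is finite. Conversely, if $\Sigma^{(\chi)}$ is finite, then
$Z(\theta)$ is finite-dimensional and $\rho$ is pure point. This proves (ii).
\end{proof}

\begin{remark}
In \cite[Prop.~3.2]{FM}, the eigenspace $H^\chi$ is identified with $Z^\chi_0$. The
two agree when $\chi(W)$ is invertible, but not always: $Z^{\chi_0}_0$ has dimension
$q$, so part (a) must be read as a statement about the eigenspace. Parts (b) and (c)
hold under either reading. In (c), the subspace $Z^\chi_0$ is generated by the
$\theta\psi_\alpha$ with $\alpha\in(\Qt)^{-1}\Z^m$, so its spectrum too is generated by
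Riesz products. \exend
\end{remark}

\section{Examples}\label{sec:ex}

We illustrate the two alternatives of Theorem~\ref{thm:main}(c)(ii) with
substitutions from \cite[Sec.~5]{FM}.

\begin{example}[Vierdrachen substitution]
Here $Q=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$,
$\D=\{(0,0),(1,0)\}$ and $G=C_2\times C_2$. The three nontrivial characters give the
matrices
\[
\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
Each of the first two contributes Lebesgue spectrum of multiplicity $2$. The third
has $K(x)=1-\cos(2\pi x_1)$. For a heaviest atom $x$, the first coordinates of $x$,
$\Qt x$ and $(\Qt)^2x$ would all lie in $\frac12+\Z$, which is impossible because
$Q^2=2Q-2I$. So this character contributes singular continuous spectrum. Its
multiplicity, bounded by $2$ in \cite{FM}, is $1$. \exend
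\end{example}

\begin{example}[A periodic factor]
In \cite[Sec.~5.2]{FM}, one has $Q=3$ and $\D=\{0,1,2\}$, and there is a character
for which every row of $\chi(W)$ is $(1,-1,1)$. The supertiles of $\sub^{(\chi)}$
alternate in sign, so $\theta$ is an eigenfunction with eigenvalue $\frac12$. The
basis $\theta\psi_\alpha$ shows that $H^\chi$ has pure point spectrum, with set of
eigenvalues exactly $\frac12+\Z[\frac13]$. \exend
\end{example}

\section{Summary and outlook}

The refinement equation of Lemma~\ref{lem:refine} takes the place of the skew product
representation, and Lemma~\ref{lem:riesz} takes the place of both the correlation
computation and the passage through diffraction. In the rank-$1$ case, the basis
$\theta\psi_\alpha$ and the two identities in Eq.~\eqref{eq:renorm} make the purity,
singularity and Dekking-type theorems unnecessary.

Both lemmas hold for every character. When $q^{-1/2}\chi(W)$ is neither unitary nor
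of rank $1$, they bound the multiplicity but do not by themselves decide the spectral
type; for such characters, see the Lyapunov exponent criterion in
\cite[Sec.~4.3]{FM}. We have also not treated the infinite compact spin groups of
\cite{MRW}, since Propositions~\ref{prop:rec} and~\ref{prop:measure} use the
finiteness of the alphabet.

\begin{thebibliography}{BLvE15}

\bibitem[AL91]{AL}
Allouche J P and Liardet P, Generalized Rudin--Shapiro sequences,
\textit{Acta Arith.} \textbf{60} (1991) 1--27.

\bibitem[BGM19]{BGM}
Baake M, G\"ahler F and Ma\~nibo N, Renormalisation of pair correlation measures for
primitive inflation rules and absence of absolutely continuous diffraction,
\textit{Commun. Math. Phys.} \textbf{370} (2019) 591--635.

\bibitem[BG14]{BG}
Baake M and Grimm U, Squirals and beyond: substitution tilings with singular
continuous spectrum, \textit{Ergodic Th. \& Dynam. Syst.} \textbf{34} (2014)
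1077--1102.

\bibitem[BLvE15]{BLvE}
Baake M, Lenz D and van Enter A, Dynamical versus diffraction spectrum for structures
with finite local complexity, \textit{Ergodic Th. \& Dynam. Syst.} \textbf{35} (2015)
2017--2043.

\bibitem[Bar18]{Bar}
Bartlett A, Spectral theory of $\Z^d$ substitutions,
\textit{Ergodic Th. \& Dynam. Syst.} \textbf{38} (2018) 1289--1341.

\bibitem[BS14]{BS}
Bufetov A I and Solomyak B, On the modulus of continuity for spectral measures in
substitution dynamics, \textit{Adv. Math.} \textbf{260} (2014) 84--129.

\bibitem[Cab21]{Cab}
Cabezas C, Homomorphisms between multidimensional constant-shape substitutions,
\texttt{arXiv:2106.10504}.

\bibitem[Cha70]{Cha}
Chacon R V, Approximation and spectral multiplicity, In \textit{Contributions to
Ergodic Theory and Probability}, LNM 160, Springer, Berlin (1970), pp.~18--27.

\bibitem[CGS18]{CGS}
Chan L, Grimm U and Short I, Substitution-based structures with absolutely continuous
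spectrum, \textit{Indag. Math.} \textbf{29} (2018) 1072--1086.

\bibitem[Fra03]{Fra03}
Frank N P, Substitution sequences in $\Z^d$ with a nonsimple Lebesgue component in the
spectrum, \textit{Ergodic Th. \& Dynam. Syst.} \textbf{23} (2003) 519--532.

\bibitem[Fra05]{Fra05}
Frank N P, Multidimensional constant-length substitution sequences,
\textit{Topology Appl.} \textbf{152} (2005) 44--69.

\bibitem[FM22]{FM}
Frank N P and Ma\~nibo N, Spectral theory of spin substitutions,
\textit{Discrete Contin. Dyn. Syst.} \textbf{42} (2022) 5399--5435. Numbering and
terminology follow the preprint \texttt{arXiv:2108.08642}.

\bibitem[Hel86]{Hel}
Helson H, Cocycles on the circle, \textit{J. Oper. Theory} \textbf{16} (1986)
189--199.

\bibitem[Kak72]{Kak}
Kakutani S, Strictly ergodic symbolic dynamical systems, In \textit{Proc. Sixth
Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Univ. of California Press, Berkeley
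(1972), pp.~319--326.

\bibitem[MRW23]{MRW}
Ma\~nibo N, Rust D and Walton J J, Spectral properties of substitutions on compact
alphabets, \textit{Bull. London Math. Soc.} \textbf{55} (2023) 2425--2445.

\bibitem[Mos92]{Mos}
Moss\'e B, Puissances de mots et reconnaissabilit\'e des points fixes d'une
substitution, \textit{Theoret. Comput. Sci.} \textbf{99} (1992) 327--334.

\bibitem[Que87]{Que87}
Queff\'elec M, Une nouvelle propri\'et\'e des suites de Rudin--Shapiro,
\textit{Ann. Inst. Fourier} \textbf{37} (1987) 115--138.

\bibitem[Que10]{Que10}
Queff\'elec M, \textit{Substitution Dynamical Systems -- Spectral Analysis}, 2nd ed.,
LNM 1294, Springer, Berlin (2010).

\bibitem[Rud59]{Rud}
Rudin W, Some theorems on Fourier coefficients, \textit{Proc. Amer. Math. Soc.}
\textbf{10} (1959) 855--859.

\bibitem[Sol97]{Sol97}
Solomyak B, Dynamics of self-similar tilings, \textit{Ergodic Th. \& Dynam. Syst.}
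\textbf{17} (1997) 695--738.

\bibitem[Sol98]{Sol98}
Solomyak B, Nonperiodicity implies unique composition for self-similar translationally
finite tilings, \textit{Discrete Comput. Geom.} \textbf{20} (1998) 265--279.

\bibitem[Wal25]{Wal}
Walton J J, Recognisability for generalised hierarchical pattern spaces of finite local
complexity, \texttt{arXiv:2509.21001}.

\end{thebibliography}

\end{document}
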